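\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{remark}{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Recursive Maximum Likelihood Estimation in Non-Linear State-Space Models: Offline Accuracy at Constant Cost per Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive maximum likelihood estimation in a non-linear state-space model needs a Monte Carlo approximation to the gradient of the predictive log-likelihood. With a fixed number of particles this approximation is biased. The existing theory, which covers strongly mixing models, therefore gives convergence only to a vicinity of the stationary points of the log-likelihood rate. We construct an unbiased estimator of the gradient whose variance, expected cost and expected memory are bounded uniformly in time. The state space need not be compact and the model may be misspecified; the untruncated stochastic volatility model is covered. The resulting recursion converges to the stationary points themselves. Our main result concerns a log-likelihood rate with a unique non-degenerate maximizer. We give a one-pass algorithm which performs a fixed number of operations per observation, uses arbitrarily slowly growing memory, and differs from the exact global maximum likelihood estimator by $o_P(n^{-1/2})$. The key step expresses filter forgetting as a determinant which can be estimated without bias and with exponentially small error.
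\end{abstract}

\section{Introduction}

A state-space model describes a time series as a sequence of noisy measurements of a hidden Markov chain. When the series is long or arrives as a stream, the parameters of the model have to be estimated recursively, with a bounded amount of work for each new observation. The benchmark for accuracy is the offline maximum likelihood estimator, which cannot be computed exactly in a non-linear model even when all the data are stored. The basic question of the subject is whether a recursive algorithm can match this benchmark (see \cite{kantas} for a survey).

For a finite state space, the filter and its derivative are computable, and recursive maximum likelihood estimation is analyzed in \cite{legland}, \cite{tadic}. For a general state space, Poyiadjis, Doucet and Singh \cite{poyiadjis} replaced them by particle approximations (see also \cite{dds}, \cite{olsson}). Tadi\'c and Doucet \cite{td} proved that the iterates of this algorithm, as long as they stay in a compact set, approach a vicinity of the stationary points of the log-likelihood rate. The vicinity shrinks as the number of particles $N$ grows, but their bounds do not vanish for any fixed $N$, because the gradient estimate has a bias of order $1/N$. Such a bias is negligible against the statistical error of $n$ observations only if $N$ grows faster than $\sqrt n$. Moreover, \cite{td} assumes that the transition and observation densities are bounded above and away from zero. This strong mixing condition excludes the usual models on $\mathbb{R}^{d_x}$, and its removal is left open there.

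Other methods meet related obstacles. The particle block online EM algorithm \cite{lecorff} converges when the number of particles tends to infinity. The algorithms of \cite{adt}, \cite{ryden} and \cite{mastro} optimize a block pseudo-likelihood and a variational bound (respectively) in place of the likelihood. Artificial parameter dynamics \cite{chen} lead to a filter which must itself be approximated by particles. Conditional particle filters reduce \cite{cardoso} or remove \cite{jacob}, \cite{ballesio} the bias of the score, but they do so by repeated passes over a fixed record. On non-compact spaces, there are results on filter stability \cite{dfmp}, \cite{kv}, on the consistency of the offline estimator \cite{dm}, and on the error of particle filters \cite{whiteley}, \cite{dg}. These do not provide a consistent recursive estimator of bounded cost.

We answer the basic question affirmatively, for a class of non-compact and possibly misspecified models. First, we construct an exactly unbiased estimator of the gradient of the predictive log-likelihood, with variance $O(1/N)$ and expected cost and memory $O(N)$, uniformly in time. Second, we show that for every fixed $N\geq1$ the corresponding recursion converges to the stationary points, with no residual error. Third, we add a global search and a table of control variates. The averaged iterate $\bar\theta_n$ then satisfies
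\[
\sqrt n\,\big(\bar\theta_n-\hat\theta_n\big)\longrightarrow0\quad\text{in probability},
\]
where $\hat\theta_n$ is the exact maximum likelihood estimator, while the work per observation is bounded by a constant. We are not aware of an earlier algorithm with this property for general non-linear models, even under strong mixing.

Several ingredients are known. Summation over all paths through independently sampled points is used in \cite{neal}, \cite{lin} and, recently, \cite{brady}. Randomized truncation of a series is developed in \cite{rhee}, and is applied to reciprocals in \cite{moka}, \cite{chopin}. Stability arguments based on pairs of paths appear in \cite{kv}, \cite{dfmp}, and the cancellation of coinciding paths in a determinant goes back to \cite{karlin}. Our table of control variates resembles that of SAGA \cite{saga}, and the analysis of the recursion follows \cite{bmp}, \cite{pj}. The new elements are the determinant estimator, its moment bounds on non-compact spaces, and the indexing of control variates jointly by the data and the random numbers.

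The paper is arranged as follows. Section \ref{s2} defines the algorithms and states the results. Section \ref{s3} verifies the assumptions for standard models. Sections \ref{s4}--\ref{s6} and the Appendix contain the proofs.

\section{Main Results}\label{s2}

\subsection{State-Space Models and Parameter Estimation}

Let $\X\subseteq\mathbb{R}^{d_x}$ and $\Y\subseteq\mathbb{R}^{d_y}$ be Borel sets, and let $\Theta\subseteq\mathbb{R}^d$ be open. The candidate model with parameter $\theta\in\Theta$ has a positive transition density $p_\theta(x'|x)$ with respect to a measure $\mu$, and a positive observation density $q_\theta(y|x)$ with respect to a measure $\nu$. We take $\mu$ to be a \emph{probability} measure from which we can sample. This is only a normalization: on $\mathbb{R}^{d_x}$, one divides the Lebesgue transition density by the density of $\mu$. The hidden chain starts at time $0$ from a fixed point $x_*\in\X$.

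The data $Y_1,Y_2,\dots$ are part of a stationary sequence $\bY=\{Y_n\}_{n\in\mathbb{Z}}$, which need not come from any candidate model.

A \emph{window} is a string $y_{1:L}\in\Y^L$. For a given window, put $\psi_t(x'|x)=p_\theta(x'|x)q_\theta(y_t|x')$. For an interval $I=i{:}j\subseteq1{:}L$, put
\[
\gamma_I(x)=\psi_i(x_i|x_*)\prod_{t=i+1}^j\psi_t(x_t|x_{t-1}),\qquad Z_I=\int\gamma_I\,d\mu^I,\qquad Z_\emptyset=1 .
\]
Thus $Z_I$ is the likelihood of $y_I$ when the model is started just before $I$. The log-likelihood $\ell_n(\theta)$ is $\log Z_{1:n}$ for the window $Y_{1:n}$, and $\ell_0=0$. The log-likelihood rate is $l(\theta)=\lim_n E\ell_n(\theta)/n$, and $\mathcal S=\{\theta\in\Theta:\nabla l(\theta)=0\}$.

For $L\geq2$, let
\[
A=Z_{1:L}Z_{2:L-1},\qquad B=Z_{1:L-1}Z_{2:L},\qquad D=A-B,\qquad\lambda_L=\log(A/B),
\]
and let $\lambda_1=\log Z_{1:1}$. The quantity $\lambda_L=\lambda_L(\theta;y_{1:L})$ is the change in the predictive log-likelihood of $y_L$ caused by revealing $y_1$. By telescoping,
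\begin{equation}\label{tele}
\ell_n(\theta)-\ell_{n-1}(\theta)=\sum_{L=1}^n\lambda_L(\theta;Y_{n-L+1:n}).
\end{equation}
Substituting $\nabla D=A\nabla\log A-B\nabla\log B$ shows that, for $L\geq2$,
\begin{equation}\label{key}
\nabla\lambda_L=\frac1{A+B}\Big(2\nabla D-D\sum_{I\in\mathcal I}\frac{\nabla Z_I}{Z_I}\Big),
\end{equation}
where $\mathcal I$ consists of the non-empty intervals among $1{:}L$, $2{:}L-1$, $1{:}L-1$, $2{:}L$. All gradients are in $\theta$ unless indicated otherwise.

\subsection{Recursive Maximum Likelihood Algorithms}

The algorithms use a function $W:\Y\to[1,\infty)$ and an integer $b\geq1$, which are specified by the assumptions below. For a window, put
\[
U=\sum_{t=1}^LW(y_t)\geq L,\qquad M=\lceil U^{b+1}\rceil .
\]

\emph{Random grids.} A grid consists of independent points $\hat X_{t,i}\sim\mu$, $1\leq t\leq L$, $1\leq i\leq M$. Let $\hat Z_I$ be the average of $\gamma_I$ over the $M^{|I|}$ paths through the grid. The forward recursion for a finite hidden Markov model computes $\hat Z_I$ and $\nabla\hat Z_I$ in $O(LM^2)$ operations. Using \emph{one} grid for all four factors, set
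\begin{equation}\label{Dhat}
\hat D=(1-1/M)^{2-L}\big(\hat Z_{1:L}\hat Z_{2:L-1}-\hat Z_{1:L-1}\hat Z_{2:L}\big).
\end{equation}

\emph{Reciprocals.} Suppose that we can draw copies of a non-negative variable with mean $z$. For $j\geq1$, let $\bar z_j$ and $\bar z_j'$ be averages of $h_j=\lceil jU\rceil^3$ copies each, all copies being independent. Let $G$ be an independent integer with $P(G\geq j)=2^{1-j}$, and set
\begin{equation}\label{recip}
w_j=\frac1{\bar z_j+e^{-\sqrt{h_j}}},\qquad R[z]=\sum_{j=1}^G2^{j-1}w_j\prod_{i<j}(1-w_i\bar z_i').
\end{equation}
For $z=Z_I$, the copies are those of $\hat Z_I$. For $z=A+B$, they are those of $\hat Z_{1:L}\hat Z_{2:L-1}+\hat Z_{1:L-1}\hat Z_{2:L}$, computed with four independent grids.

\emph{The estimator for one window.} Following (\ref{key}), set $\Delta_1=R[Z_{1:1}]\nabla\hat Z_{1:1}$ and
\begin{equation}\label{Delta}
\Delta_L=R[A+B]\Big(2\nabla\hat D-\hat D\sum_{I\in\mathcal I}R[Z_I]\,\nabla\hat Z_I\Big),\qquad L\geq2 .
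\end{equation}
Here $\hat D$ and $\nabla\hat D$ share a grid, and every other factor is generated independently. None of the random variables drawn depends on $\theta$, so $\Delta_L$ is a continuous random function of $\theta$.

\emph{Random windows.} Let $N\geq1$ and $\pi_L=L^{-2b-7}-(L+1)^{-2b-7}$. At each time $t\geq1$, draw a Poisson number, with mean $N$, of independent lengths with law $\pi$. Each length $L$ opens a window, which records $Y_{t:t+L-1}$, closes at time $t+L-1$, and is then erased. We call this the \emph{schedule}. The numbers $\kappa_{n,L}$ of windows of length $L\leq n$ which close at time $n$ are independent Poisson variables with means $N\pi_L$. Set
\begin{equation}\label{H}
H_n(\theta)=\frac1N\sum_{L=1}^n\frac1{\pi_L}\sum_{i=1}^{\kappa_{n,L}}\Delta_{n,L,i}(\theta),
\end{equation}
where the $\Delta_{n,L,i}$ are independently generated versions of $\Delta_L$ for the window $Y_{n-L+1:n}$.

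\textbf{Algorithm A} is the stochastic gradient search
\begin{equation}\label{algA}
\theta_{n+1}=\theta_n+\alpha_nH_n(\theta_n),
\end{equation}
started from a fixed $\theta_1\in\Theta$ and stopped if it leaves $\Theta$.

\textbf{Algorithm B} adds a global search over a compact rectangle $Q\subset\Theta$ containing $\theta_1$. Let $H_n'$ be computed as in (\ref{H}) from a second, independent schedule. For $k\geq1$, take the regular lattice in $Q$ with $k^2+1$ points on each axis. Assign to each lattice point $\vartheta$ its own block of $\lfloor2^k/(k^2+1)^d\rfloor$ consecutive times in $[2^k,2^{k+1})$. The score of $\vartheta$ is the average over its block of
\begin{equation}\label{score}
(\vartheta-\theta_1)^TH_n'\big(\theta_1+\mathsf t_n(\vartheta-\theta_1)\big),
\end{equation}
where the $\mathsf t_n$ are independent and uniform on $[0,1]$. For $n\in[2^{k+1},2^{k+2})$, let $\vartheta_n$ be a point with the largest score. If the blocks are empty, or $n<4$, let $\vartheta_n=\theta_1$. Only the best point so far has to be stored. The recursion is
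\begin{equation}\label{algB}
\theta'_{n+1}=\theta_n+\alpha_n\big(H_n(\theta_n)-c_n\big),\qquad
\theta_{n+1}=\begin{cases}\theta'_{n+1}&\text{if }\theta'_{n+1}\in Q\text{ and }|\theta'_{n+1}-\vartheta_n|\leq1/\log(n+1),\\ \vartheta_n&\text{otherwise,}\end{cases}
\end{equation}
with $c_n=0$. The second case is called a \emph{reset}. The output is $\bar\theta_n=n^{-1}\sum_{t=1}^n\theta_t$.

\textbf{Algorithm C} is Algorithm B with control variates $c_n$. Put $\tau_m=2^{(d_y+1)m^2}$. Choose a sequence $\{m_n\}$, computable at unit cost, which starts at $1$, tends to infinity by unit steps, and keeps each value $m$ for at least $\tau_{m+2}$ steps. It may grow arbitrarily slowly. Two changes are made.

First, short windows are drawn when they close. The last $m_n+1$ observations are kept in a buffer, and every window which would close at time $n$ with length at most $m_n$ is removed from the first schedule. At time $n$, a fresh sequence $\omega_n$ of independent uniform variables, read on demand, generates a Poisson number (with mean $N$) of lengths with law $\pi$, together with all random variables needed for the corresponding $\Delta_L$. The windows of length at most $m_n$ so obtained replace the removed ones, and the others are ignored. The conditional law of $H_n$ given $\bY$ is unchanged.

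Second, while $m_n=m$, the algorithm keeps a table of $\tau_m$ vectors in $\mathbb{R}^d$, initially zero. The \emph{row} at time $n$ consists of the first $m$ binary digits of each coordinate of $Y_{n-m+1:n}$, after a fixed increasing bijection $\mathbb{R}\to(0,1)$ has been applied to the coordinates. The \emph{column} consists of the first $m$ digits of the first $m$ terms of $\omega_n$. Let $T_n$ be the entry at this address, let $\bar T_n$ be the mean of its row, and put
\[
c_n=T_n-\bar T_n .
\]
The entry is then overwritten by the projection of $H_n(\theta_n)$ onto the ball $\{|v|\leq m\}$.

\begin{remark}
We count as one operation a step of real arithmetic, a memory access, a uniform or $\mu$-distributed draw, and an evaluation of an elementary function, of $W$, or of $p_\theta$, $q_\theta$ and their gradients. A draw from $\mu$ uses a fixed number of uniform variables. Integer parts are taken only to obtain sample sizes, lengths and table addresses.

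The table costs $O(1)$ operations per step. The row index is updated by a shift, and the row mean by one correction. The column is drawn first, as a single uniform integer, and the terms of $\omega_n$ are completed when they are read. The next table and its row index are prepared gradually during the current phase.
\end{remark}

\subsection{Convergence Results}

\begin{assumption}\label{a1}
$\alpha_n=\alpha_1n^{-a}$, where $\alpha_1>0$ and $a\in(1/2,1)$.
\end{assumption}

\begin{assumption}\label{a2}
$\bY$ is stationary and $EW(Y_0)^k<\infty$ for all $k$. The coefficients
\[
\chi(j)=\sup\big\{|P(F\cap F')-P(F)P(F')|:F\in\sigma(Y_t,t\leq0),\ F'\in\sigma(Y_t,t\geq j)\big\}
\]
decay faster than every power of $j$.
\end{assumption}

For each compact $Q\subset\Theta$, we require a function $V:\X\to[1,\infty)$ and constants $K\geq1$, $\rho\in(0,1)$ such that the next four assumptions hold for all $\theta\in Q$, $x,x'\in\X$, $y\in\Y$. We write $\X_r=\{V\leq r\}$ and $u_\theta(y|x)=\max\{0,-\log q_\theta(y|x)\}$.

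\begin{assumption}\label{a3}
$\displaystyle\int p_\theta(x'|x)\max\big\{q_\theta(y|x'),q_\theta(y|x')^{1/2}\big\}e^{V(x')}\mu(dx')\leq e^{\rho V(x)+KW(y)}$.
\end{assumption}

\begin{assumption}\label{a4}
For each $r$, $p_\theta(x'|x)$ is bounded above and away from zero on $Q\times\X_r\times\X_r$. There is $\bar r$ such that $\mu(\X_{\bar r})>0$ and $u_\theta(y|x)\leq KW(y)$ for $x\in\X_{\bar r}$.
\end{assumption}

\begin{assumption}\label{a5}
$p_\theta$ and $q_\theta$ are three times continuously differentiable in $\theta$. For multi-indices with $1\leq|\ba|\leq3$,
\[
|\partial_\theta^{\ba}\log p_\theta(x'|x)|\leq K\big(V(x)+V(x')\big)^b,\qquad|\partial_\theta^{\ba}\log q_\theta(y|x)|\leq K\big(V(x)+W(y)+u_\theta(y|x)\big)^b .
\]
\end{assumption}

\begin{assumption}\label{a6}
For each $r\geq1$ and $x\in\X_r$, there is a Borel set $\mathcal B_r(x)\ni x$ with $\mu(\mathcal B_r(x))\geq1/(Kr^b)$ and the following properties. If $x,x'\in\X_r$, $\tilde x\in\mathcal B_r(x)$ and $\tilde x'\in\mathcal B_r(x')$, then
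\[
V(\tilde x)\geq V(x)-K,\qquad p_\theta(\tilde x'|\tilde x)\geq p_\theta(x'|x)/K .
\]
If also $W(y)+u_\theta(y|x)\leq r$, then $q_\theta(y|\tilde x)\geq q_\theta(y|x)/K$.
\end{assumption}

Assumption \ref{a2} holds for the observations of any stationary, geometrically ergodic state-space model for which $W(Y_0)$ has all moments. Assumptions \ref{a3} and \ref{a4} are a multiplicative drift condition and a local Doeblin condition, of the kind used in \cite{dfmp}, \cite{whiteley}. The drift may come from the signal or from the observations: Assumption \ref{a3} holds for every transition density if $e^V\max\{q_\theta,q_\theta^{1/2}\}\leq e^{KW}$. Assumption \ref{a6} excludes peaks which are narrower than polynomial.

Under the strong mixing condition of \cite{td}, with three continuous bounded derivatives in $\theta$, Assumptions \ref{a3}--\ref{a6} hold with $V=W=1$, $b=1$ and $\mathcal B_r(x)=\X$. No continuity in $x$ is then needed.

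\begin{theorem}\label{t1}
Let Assumptions \ref{a2}--\ref{a6} hold. Then $l$ is well defined and three times continuously differentiable. For each compact $Q\subset\Theta$, there is a constant $C_Q$ such that, for all $n,N\geq1$ and $\theta\in Q$,
\[
E\big(H_n(\theta)\,\big|\,\bY\big)=\nabla\big(\ell_n-\ell_{n-1}\big)(\theta),\qquad E\big|H_n(\theta)-E(H_n(\theta)|\bY)\big|^2\leq\frac{C_Q}N .
\]
The expected number of operations and the expected memory used at time $n$ are $O(N)$, uniformly in $n$ and $\theta$.
\end{theorem}

\begin{theorem}\label{t2}
Let Assumptions \ref{a1}--\ref{a6} hold, let $N\geq1$, and let $Q\subset\Theta$ be compact. For Algorithm A, almost surely on the event $\Lambda_Q=\liminf_n\{\theta_n\in Q\}$, the sequence $l(\theta_n)$ converges and
\[
\lim_{n\to\infty}\nabla l(\theta_n)=0,\qquad\lim_{n\to\infty}d(\theta_n,\mathcal S)=0 .
\]
\end{theorem}

\begin{theorem}\label{t3}
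Let Assumptions \ref{a1}--\ref{a6} hold, and let $Q\subset\Theta$ be a compact rectangle. Suppose that $l$ has a unique maximizer $\theta^*$ over $Q$, that $\theta^*$ is interior to $Q$, and that $J=-\nabla^2l(\theta^*)$ is positive definite. Let $\hat\theta_n$ be a measurable maximizer of $\ell_n$ over $Q$. Then the matrices
\[
\Sigma=\lim_{n\to\infty}\frac1n\mathrm{Cov}\big(\nabla\ell_n(\theta^*)\big),\qquad\Gamma=\sum_{L=1}^\infty\frac1{\pi_L}E\big(\Delta_L\Delta_L^T\big)
\]
are finite, where $\Delta_L$ is computed at $\theta^*$ for the window $Y_{1:L}$. For every $\theta_1\in Q$ and every $N\geq1$, the following is true.

(i) For Algorithm B, $\theta_n\to\theta^*$ almost surely, and
\[
\sqrt n\begin{pmatrix}\hat\theta_n-\theta^*\\ \bar\theta_n-\hat\theta_n\end{pmatrix}\Rightarrow\mathcal N\left(0,\begin{pmatrix}J^{-1}\Sigma J^{-1}&0\\0&N^{-1}J^{-1}\Gamma J^{-1}\end{pmatrix}\right).
\]
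The expected work per observation and the expected memory are $O(N)$.

(ii) For Algorithm C, $\theta_n\to\theta^*$ almost surely, and
\[
\sqrt n\,(\bar\theta_n-\hat\theta_n)\to0\ \text{ in probability},\qquad\sqrt n\,(\bar\theta_n-\theta^*)\Rightarrow\mathcal N(0,J^{-1}\Sigma J^{-1}).
\]
The expected work per observation is $O(N)$, and the expected memory at time $n$ is $O(N+\tau_{m_n+1})$.

(iii) Both algorithms can be run with a fixed, non-random number of operations between consecutive observations, by placing unprocessed observations in a queue whose length is bounded in probability. The limits in (i) and (ii) remain valid for the most recent estimate available at time $n$.
\end{theorem}

Theorem \ref{t2} is the counterpart of the main theorem of \cite{td}, with zero asymptotic error and without strong mixing. Theorem \ref{t3} is global and assumes no stability of the iterates. Its second part holds already for $N=1$. It shows that $\bar\theta_n$ is asymptotically efficient whenever the offline estimator is, and that it has the same sandwich covariance under misspecification. The order of the cost cannot be improved for an algorithm which reads all the data.

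\begin{remark}
The results are asymptotic, for a fixed model and a fixed law of the data. The sample sizes were chosen to keep the proofs short, and the constants are large and grow quickly with $d_x$. The lattice search takes a time exponential in $d$ to become effective. We make no claim about performance on short records, or about the behavior of the original algorithm of \cite{poyiadjis} on non-compact spaces.
\end{remark}

\subsection{Outline of Proofs of Convergence Results}

Since $\pi_L$ is small for large $L$, the estimator $\Delta_L$ must itself be small, and not only its mean. Estimating the four log-likelihood gradients in $\nabla\lambda_L$ separately would not achieve this. The proof proceeds as follows.

\emph{Step 1:} The posterior law of a window and all its marginal densities are bounded in terms of $U$ (Lemma \ref{l1}). It follows that a grid of polynomial size has bounded relative moments (Lemma \ref{l4}).

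\emph{Step 2:} $D$ is written as the integral of a product of $2\times2$ determinants. For typical data, the absolute value of this product has an exponentially small integral relative to $A+B$ (Lemma \ref{l2}).

\emph{Step 3:} The product vanishes when two points coincide. Hence $\hat D$ is unbiased and is exponentially small as well. This decay absorbs all polynomial losses in the other factors of $\Delta_L$ (Lemma \ref{l5}).

\emph{Step 4:} A martingale decomposition of the score (Lemma \ref{l3}) turns the algorithms into Robbins--Monro recursions. After averaging, $\bar\theta_n-\hat\theta_n$ is, to first order, a linear function of the mean of the Monte Carlo errors.

\emph{Step 5:} The Monte Carlo estimate is a square-integrable function of the past data and of the current random numbers. The table learns this function, which makes the variance of the error vanish on average.

\section{Example}\label{s3}

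Let $\X=\mathbb{R}^{d_x}$, and let the candidate signal be
\begin{equation}\label{ex}
X_{n+1}=\mathsf A_\theta(X_n)+\mathsf B_\theta(X_n)\upsilon_{n+1},
\end{equation}
where the $\upsilon_n$ are independent standard Gaussian vectors in $\mathbb{R}^{d_x}$. Let $b_0\geq1$ be an integer. The next two assumptions are required for each compact $Q\subset\Theta$, with constants $K_0\geq1$ and $\rho_0\in(0,1)$ which may depend on $Q$.

\begin{assumption}\label{b1}
$|\mathsf A_\theta(x)|\leq\rho_0|x|+K_0$ and $|\mathsf B_\theta(x)|+|\mathsf B_\theta(x)^{-1}|\leq K_0$. The derivatives of $\mathsf A_\theta$ and $\mathsf B_\theta$ of order one in $x$, and of orders one to three in $\theta$, are continuous and bounded by $K_0(1+|x|)^{b_0}$.
\end{assumption}

\begin{assumption}\label{b2}
$0<q_\theta(y|x)\leq K_0e^{K_0|x|}$, and $u_\theta(y|x)\leq K_0(1+|y|^2)$ for $|x|\leq1$. The derivatives of $\log q_\theta$ of order one in $x$, and of orders one to three in $\theta$, are continuous in $(\theta,x)$ and bounded by $K_0(1+|x|+|y|+u_\theta(y|x))^{b_0}$.
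\end{assumption}

\begin{corollary}
Let Assumptions \ref{b1} and \ref{b2} hold. Then Assumptions \ref{a3}--\ref{a6} hold with $\mu$ the product of standard Cauchy laws, $W(y)=1+|y|^2$ and $b=d_x(3b_0+4)$. Hence Theorems \ref{t1}--\ref{t3} apply to (\ref{ex}) under their remaining hypotheses.
\end{corollary}

\begin{proof}
Take $V(x)=v(1+|x|)$, with $v\geq1$ so large that $(v+K_0)\rho_0<v$. The integral in Assumption \ref{a3} is at most a constant times
\[
E\big(e^{(v+K_0)|X_1|}\,\big|\,X_0=x\big)\leq Ce^{(v+K_0)\rho_0|x|},
\]
so that assumption holds. Assumption \ref{a4} holds with $\bar r=2v$. Put $b_1=3b_0+2$. The derivatives of $\log p_\theta(x'|x)$ of order one in $(x,x')$, and of orders one to three in $\theta$, are bounded by $C(1+|x|+|x'|)^{b_1}$. This and Assumption \ref{b2} give Assumption \ref{a5}.

Let $\mathcal B_r(x)$ be the ball with center $x$ and radius $cr^{-b_1}$. For $x\in\X_r$, its $\mu$-measure is at least $c'r^{-d_x(b_1+2)}$, and the required bounds on $V$ and $p_\theta$ follow from the mean value theorem. Now move from $x$ along a radius of the ball. Until $\log q_\theta$ has decreased by $1$, we have $u_\theta\leq r+1$ and hence $|\nabla_x\log q_\theta|\leq Cr^{b_0}$. If $c$ is small, such a decrease cannot occur within the ball. This proves Assumption \ref{a6}.
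\end{proof}

Assumption \ref{b2} covers additive Gaussian noise with a smooth observation function whose derivatives grow polynomially. It also covers the stochastic volatility model, in which $Y_n$ given $X_n$ is $\mathcal N(0,\beta^2e^{X_n})$, and the count model, in which it is Poisson with mean $\beta e^{X_n}$. In these two models $\beta>0$ is a component of $\theta$. The only non-polynomial terms in the derivatives of $\log q_\theta$ are multiples of $y^2e^{-x}$ and $e^x$ (respectively). The formulas for $-\log q_\theta$ give
\[
\frac{y^2e^{-x}}{2\beta^2}\leq u_\theta(y|x)+|x|+C,\qquad\beta e^x\leq u_\theta(y|x)+y(|x|+C),
\]
as required. With a stationary Gaussian autoregressive signal, the data generated by either model satisfy Assumption \ref{a2}. No truncation of the states or observations is involved.

\section{Results Related to Forgetting and the Log-Likelihood Rate}\label{s4}

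From now on, Assumptions \ref{a2}--\ref{a6} are in force, $Q\subset\Theta$ is compact, and $\theta\in Q$. The letters $C$ and $c$ denote large and small positive constants, which may also occur as exponents. They may depend on $Q$, on the model, on the law of $\bY$ and on the order of the moment considered, but not on $\theta$, on time or on the window. The $L^k$ norm is $\|\cdot\|_k$. The norm $|\cdot|_{C^j}$ is the supremum of the derivatives up to order $j$ over a compact neighborhood $Q'\subset\Theta$ of $Q$. Estimates proved for $Q$ apply equally to $Q'$.

Fix a window $y_{1:L}$ and a non-empty interval $I\subseteq1{:}L$. Define the posterior density and the \emph{energy} of a path by
\[
f_I=\gamma_I/Z_I,\qquad\En(x)=U+\sum_{t\in I}\big(V(x_t)+u_\theta(y_t|x_t)\big),
\]
and let $\sigma=\min\{1-\rho,1/2\}$.

\begin{lemma}\label{l1}
(i) $e^{-CU}\leq Z_I\leq e^{CU}$, and $\int e^{\sigma\En}f_I\,d\mu^I\leq e^{C_1U}$ for a constant $C_1$.

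(ii) For every $j\geq0$, $S\subseteq I$ and $x_S\in\X^S$,
\[
\int\En(x)^jf_I(x)\,\mu^{I\setminus S}(dx_{I\setminus S})\leq C(j)\,U^j\,(CU^b)^{|S|}.
\]

(iii) $Z_I$ is three times continuously differentiable under the integral sign. For $|\ba|\leq3$,
\[
|\partial^{\ba}\gamma_I|\leq C\En^{b|\ba|}\gamma_I,\qquad|\partial^{\ba}Z_I|\leq CU^{b|\ba|}Z_I .
\]
\end{lemma}

\begin{proof}
(i) Restricting every $x_t$ to $\X_{\bar r}$ and using Assumption \ref{a4}, we get $Z_I\geq c^Le^{-KU}\geq e^{-CU}$. Next, note that $q_\theta e^{\sigma u_\theta}\leq\max\{q_\theta,q_\theta^{1/2}\}$. Integrate $e^{\sigma\En}\gamma_I$ one variable at a time, starting from the last. Each use of Assumption \ref{a3} produces a factor $e^{\rho V(x_{t-1})}$, whose product with $e^{\sigma V(x_{t-1})}$ is at most $e^{V(x_{t-1})}$. Thus
\[
Z_I\leq\int e^{\sigma\En}\gamma_I\,d\mu^I\leq e^{V(x_*)+(K+1)U}.
\]
Together with the lower bound, this proves (i).

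(ii) Let $r\geq V(x_*)$, $\sigma'\in\{0,\sigma\}$ and $\En(x)\leq r$. Let $\tilde x$ agree with $x$ outside $S$, with $\tilde x_t\in\mathcal B_r(x_t)$ for $t\in S$. At most $2|S|$ transition factors and $|S|$ observation factors change. Since $q_\theta e^{\sigma'u_\theta}=\max\{q_\theta,q_\theta^{1-\sigma'}\}$, Assumption \ref{a6} gives
\[
e^{\sigma'\En(x)}f_I(x)\leq C^{|S|}e^{\sigma'\En(\tilde x)}f_I(\tilde x).
\]
Average over $\tilde x_S\in\prod_{t\in S}\mathcal B_r(x_t)$ with respect to $\mu^S$, and integrate over $x_{I\setminus S}$. We obtain
\begin{equation}\label{shell}
\int_{\{\En\leq r\}}e^{\sigma'\En}f_I\,d\mu^{I\setminus S}\leq(Cr^b)^{|S|}\int e^{\sigma'\En}f_I\,d\mu^I .
\end{equation}
Put $r_i=2^iC_2U$, where $C_2=V(x_*)+2(b+C_1+1)/\sigma$. By (\ref{shell}) with $\sigma'=0$, the set $\{\En\leq r_0\}$ contributes at most $r_0^j(Cr_0^b)^{|S|}$ to the integral in (ii). For $i\geq1$, use (\ref{shell}) with $\sigma'=\sigma$, part (i) and $|S|\leq U$. The set $\{r_{i-1}<\En\leq r_i\}$ contributes at most
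\[
r_0^j(Cr_0^b)^{|S|}\,2^{ij}\exp\big(U(ib+C_1-\sigma C_22^{i-1})\big)\leq r_0^j(Cr_0^b)^{|S|}\,2^{ij}e^{-2^i}.
\]
Summation over $i$ proves (ii).

(iii) By Assumption \ref{a5}, the derivatives of $\log\gamma_I$ of orders one to three are bounded by $C\En^b$. This gives the first inequality. By (i) and by (ii) with $S=I$, the function $\En^{3b}\gamma_I$ is bounded uniformly in $x$ and $\theta\in Q'$ for a fixed window. Since $\mu$ is finite, we may differentiate under the integral sign. Part (ii) with $S=\emptyset$ gives the second inequality.
\end{proof}

We now represent $D$ as an integral. Let $L\geq2$. Take single points $x_1$ and $x_L$, and pairs $z_t=(z_t^1,z_t^2)\in\X^2$ for $2\leq t\leq L-1$. Put $z_1=(x_1,x_*)$ and
\[
\Psi_t=\begin{pmatrix}\psi_t(z_t^1|z_{t-1}^1)&\psi_t(z_t^2|z_{t-1}^1)\\ \psi_t(z_t^1|z_{t-1}^2)&\psi_t(z_t^2|z_{t-1}^2)\end{pmatrix}\quad(2\leq t<L),\qquad
\Psi_L=\begin{pmatrix}\psi_L(x_L|z_{L-1}^1)&1\\ \psi_L(x_L|z_{L-1}^2)&1\end{pmatrix}.
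\]
With $\per$ denoting the permanent, define
\[
\Phi=2^{2-L}\psi_1(x_1|x_*)\prod_{t=2}^L\det\Psi_t,\qquad\Phi^+=2^{2-L}\psi_1(x_1|x_*)\prod_{t=2}^L\per\Psi_t .
\]
Each term in the expansion of these products describes two paths, which share out the two points at every interior time. Its sign in $\Phi$ is positive exactly when the path starting at $x_1$ ends at $x_L$. Therefore $\Phi$ and $\Phi^+$ are the averages, over the $2^{L-2}$ ways of interchanging $z_t^1$ and $z_t^2$, of
\begin{equation}\label{swap}
\gamma_{1:L}(x_1,z^1,x_L)\,\gamma_{2:L-1}(z^2)\ \mp\ \gamma_{1:L-1}(x_1,z^1)\,\gamma_{2:L}(z^2,x_L),
\end{equation}
where $z^i=(z_2^i,\dots,z_{L-1}^i)$, $\gamma_\emptyset=1$, and the minus sign corresponds to $\Phi$. Writing $\bmu$ for the product of $2L-2$ copies of $\mu$, we get
\begin{equation}\label{rep}
\partial^{\ba}D=\int\partial^{\ba}\Phi\,d\bmu\quad(|\ba|\leq3),\qquad A+B=\int\Phi^+d\bmu .
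\end{equation}
Let $\bar w=1+EW(Y_0)$.

\begin{lemma}\label{l2}
There is $c_0>0$ such that, with $\eta=e^{-c_0L}+\ind\{U>\bar wL\}$, we have for $|\ba|\leq3$
\begin{align}
\int|\partial^{\ba}\Phi|\,d\bmu&\leq CU^C\eta\,(A+B)\qquad(L\geq2),\label{small}\\
|\partial^{\ba}\lambda_L|&\leq CU^C\eta\qquad(L\geq1).\label{lam}
\end{align}
\end{lemma}

\begin{proof}
Let $\En^+$ be $2U$ plus the sum of $V+u_\theta$ over all $2L-2$ points, each taken with its own observation. It is invariant under the interchanges, and in each term of (\ref{swap}) it is the sum of the energies of the two paths (an empty path has energy $U$). Let $E^+$ be the expectation under the probability density $\Phi^+/(A+B)$. For invariant functions, $E^+$ is a mixture of the expectations under $f_{1:L}\otimes f_{2:L-1}$ and $f_{1:L-1}\otimes f_{2:L}$. Lemma \ref{l1} therefore gives $E^+(\En^+)^j\leq CU^j$ and $E^+e^{\sigma\En^+}\leq e^{CU}$. In particular, for a suitable constant $C_3\geq1$,
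\begin{equation}\label{tail}
E^+\ind\{\En^+>C_3U\}\leq e^{-2L}.
\end{equation}

Put $r=4C_3\bar w$. Call $t\in\{3,\dots,L-1\}$ \emph{good} if the four points of $z_{t-1}$ and $z_t$ lie in $\X_r$. The observation densities factor out of the columns of $\Psi_t$. By Assumption \ref{a4}, there is thus a constant $\beta\in(0,1)$ with $|\det\Psi_t|\leq\beta\per\Psi_t$ at good times. At all times, Assumption \ref{a5} gives
\[
|\det\Psi_t|\leq\per\Psi_t,\qquad|\partial^{\ba}\det\Psi_t|\leq C(\En^+)^{b|\ba|}\per\Psi_t .
\]
By the Leibniz rule, $\partial^{\ba}\Phi$ is a sum of at most $L^3$ terms, in each of which at most three factors are differentiated. If $n_g$ is the number of good times, it follows that
\begin{equation}\label{good}
|\partial^{\ba}\Phi|\leq CL^3(\En^+)^{3b}\beta^{n_g-3}\Phi^+ .
\end{equation}
Dropping $\beta^{n_g}$ proves (\ref{small}) when $U>\bar wL$.

Suppose that $U\leq\bar wL$. On $\{\En^+\leq C_3U\}$, at most $\En^+/r\leq L/4$ points lie outside $\X_r$. Each of them spoils at most two times, so $n_g\geq L/2-3$. On the complementary set, use (\ref{tail}) and the Cauchy--Schwarz inequality. The integral of (\ref{good}) is then at most $CU^C(\beta^{L/2}+e^{-L})(A+B)$. This proves (\ref{small}).

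For $L=1$, (\ref{lam}) follows from Lemma \ref{l1}. Let $L\geq2$. By (\ref{key}), the derivatives of $\lambda_L$ of orders one to three are linear in the quantities $\partial^{\ba}D/(A+B)$, $|\ba|\leq3$. The coefficients are bounded by $CU^C$, due to Lemma \ref{l1}(iii). So (\ref{rep}) and (\ref{small}) apply. Finally, put $\delta=|D|/(A+B)$. We have $|\lambda_L|\leq4\delta$ if $\delta\leq1/2$, and $|\lambda_L|\leq CU$ in every case. Hence $|\lambda_L|\leq CU\delta$, which completes the proof.
\end{proof}

Let $\Y_n=\sigma(Y_t,t\leq n)$. We use the following inequality of McLeish \cite[Lemma 2.1]{mcleish}: if $\zeta$ is $\sigma(Y_t,t\geq j)$-measurable and $k\geq1$, then
\begin{equation}\label{mc}
\|E(\zeta|\Y_0)-E\zeta\|_k\leq6\chi(j)^{1/(2k)}\|\zeta\|_{2k}.
\end{equation}
We also use Gordin's decomposition \cite[Chapter 5]{hh}. Let $\zeta_n$ be stationary, centered and adapted to $\{\Y_n\}$, with $\sum_j\|E(\zeta_j|\Y_0)\|_k<\infty$ for some $k\geq2$. Then
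\begin{equation}\label{gordin}
\zeta_n=\xi_n+g_n-g_{n+1},\qquad g_n=\sum_{j\geq0}E(\zeta_{n+j}|\Y_{n-1}),
\end{equation}
where $\xi_n$ is a stationary martingale difference sequence in $L^k$. By Burkholder's inequality, $\|\zeta_1+\dots+\zeta_n\|_k\leq C\sqrt n$.

Let $U_{n,L}$ and $\eta_{n,L}$ be the values of $U$ and $\eta$ for the window $Y_{n-L+1:n}$. Applying (\ref{mc}) and (\ref{gordin}) to $W(Y_n)-EW(Y_0)$, we see that $P(U_{n,L}>\bar wL)$ decays faster than every power of $L$. Since $\|U_{n,L}\|_k\leq CL$, it follows that
\begin{equation}\label{neg}
E\big(U_{n,L}^k\,\eta_{n,L}^\epsilon\big)=O(L^{-j})\qquad\text{for all }k,j,\epsilon>0 .
\end{equation}
Define
\[
\varphi_n(\theta)=\sum_{L=1}^\infty\lambda_L(\theta;Y_{n-L+1:n}),\qquad s_n(\theta)=\nabla\varphi_n(\theta).
\]

\begin{lemma}\label{l3}
(i) $|\varphi_n|_{C^3}$ and $\sup_n|\ell_n-\sum_{t=1}^n\varphi_t|_{C^3}$ have all moments. The function $l$ equals $E\varphi_0$ and is three times continuously differentiable. Almost surely, $|\ell_n/n-l|_{C^2}\to0$.

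(ii) There are stationary sequences of random functions $\xi_n$ and $g_n$ such that
\[
s_n(\theta)-\nabla l(\theta)=\xi_n(\theta)+g_n(\theta)-g_{n+1}(\theta),\qquad E\big(\xi_n(\theta)\,|\,\Y_{n-1}\big)=0 .
\]
The functions $\xi_n$ and $g_{n+1}$ are $\Y_n$-measurable, and $|\xi_n|_{C^1}$, $|g_n|_{C^1}$ have all moments.
\end{lemma}

\begin{proof}
(i) By (\ref{lam}) and (\ref{neg}), every moment of $|\lambda_L(\cdot\,;Y_{1:L})|_{C^3}$ decays faster than every power of $L$. With (\ref{tele}), this proves the first two sentences. The last one follows from the ergodic theorem on a countable dense set, since the averages of $|\varphi_t|_{C^3}$ give equicontinuity.

(ii) Put $\zeta_j=s_j-\nabla l$, and compute $\bar\zeta_j=E(\zeta_j|\Y_0)$ with a regular conditional distribution. Split the series for $s_j$ at $L=j/2$. Apply (\ref{mc}) to the first part, and (\ref{lam}), (\ref{neg}) to the second. For $|\ba|\leq1$ and every $k$, we find that $\|\partial^{\ba}\bar\zeta_j(\theta)\|_k$ decays faster than every power of $j$, uniformly on compact sets of $\theta$. Cover $Q'$ by a $j^{-2}$-net with $O(j^{2d})$ points. The Lipschitz constants of $\bar\zeta_j$ and $\nabla\bar\zeta_j$ on $Q'$ have moments bounded in $j$, by (i) applied to a larger compact set. Hence $\big\||\bar\zeta_j|_{C^1}\big\|_k=O(j^{-2})$. The series in (\ref{gordin}) therefore converges in the $C^1$ norm, with all moments.
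\end{proof}

\section{Results Related to Monte Carlo Approximations}\label{s5}

In the next two lemmas the window is fixed, and expectations refer only to the simulated variables.

\begin{lemma}\label{l4}
For $|\ba|\leq1$ and every integer $k\geq1$, we have $E\partial^{\ba}\hat Z_I=\partial^{\ba}Z_I$ and $\|\partial^{\ba}\hat Z_I\|_k\leq CU^{b|\ba|}Z_I$.
\end{lemma}

\begin{proof}
Every path through the grid has law $\mu^I$, which gives the mean. By Lemma \ref{l1}(iii), it remains to bound the $k$-th moment of the average of $F=\En^jf_I$ over the paths, for $j\in\{0,b\}$.

This moment is the expectation of the product of the values of $F$ on $k$ paths, whose indices are chosen independently and uniformly. Let $S_i$ be the set of times at which path $i$ has the same index as an earlier path. Given the indices, integrate out the points which belong only to path $k$, then the points of path $k-1$ which belong to no earlier path, and so on. By Lemma \ref{l1}(ii), the result is at most $\prod_{i=1}^kCU^j(CU^b)^{|S_i|}$. Given the indices of the earlier paths, the times belong to $S_i$ independently, each with probability at most $k/M$. The moment is therefore at most
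\[
CU^{jk}\Big(1+\frac{kCU^b}M\Big)^{kL}\leq CU^{jk}\exp\Big(\frac{k^2CU^{b+1}}M\Big)\leq CU^{jk}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l5}
$E\Delta_L=\nabla\lambda_L$, and $E|\Delta_L|^k\leq CU^C\eta^{1/2}$ for every integer $k\geq1$. The expected cost of $\Delta_L$ is at most $CU^{2b+6}$, and the cost does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $L\geq2$ and $|\ba|\leq1$. The identity $D=\int\Phi\,d\bmu$ follows from (\ref{swap}) alone. It remains true when $\mu$ is replaced, at each time $t$, by the empirical measure of $\hat X_{t,1},\dots,\hat X_{t,M}$. Thus the difference in (\ref{Dhat}) is the average of $\Phi$ over all choices of grid indices for $x_1,z_2,\dots,z_{L-1},x_L$.

If the two indices at an interior time $t$ are equal, then $\Psi_t$ has equal columns, and $\Phi$ vanishes identically in $\theta$. The other choices form a fraction $(1-1/M)^{L-2}$ of the total, and for each of them the points have law $\bmu$. Consequently, (\ref{rep}) and (\ref{small}) give
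\begin{equation}\label{L1}
E\partial^{\ba}\hat D=\partial^{\ba}D,\qquad E|\partial^{\ba}\hat D|\leq\int|\partial^{\ba}\Phi|\,d\bmu\leq CU^C\eta\,(A+B).
\end{equation}
Since $M\geq L$, the prefactor in (\ref{Dhat}) is at most $e$. Lemma \ref{l4} and H\"older's inequality then give $\|\partial^{\ba}\hat D\|_k\leq CU^b(A+B)$ for every $k$. Combining this with (\ref{L1}) through $E|\zeta|^k\leq(E|\zeta|)^{1/2}(E|\zeta|^{2k-1})^{1/2}$, we obtain
\begin{equation}\label{Lk}
E|\partial^{\ba}\hat D|^k\leq CU^C\eta^{1/2}(A+B)^k .
\end{equation}

By Lemmas \ref{l1}(i) and \ref{l4}, Lemma A in the Appendix applies to $z=Z_I$ and $z=A+B$. So $ER[z]=1/z$ and $\|R[z]\|_k\leq C/z$. The factors in (\ref{Delta}) are independent, and (\ref{key}) gives $E\Delta_L=\nabla\lambda_L$. The moment bound follows from (\ref{Lk}) and Lemma \ref{l4}. The case $L=1$ needs only Lemma \ref{l4} and Lemma A.

One grid costs $O(LM^2)=O(U^{2b+3})$ operations. One reciprocal uses $O(G^4U^3)$ grids, and $EG^4<\infty$. This proves the cost bound.
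\end{proof}

Extend the schedule to all $t\in\mathbb{Z}$, and let $H_n^\infty$ be the sum (\ref{H}) over all $L\geq1$. Since $\sum_n\sum_{L>n}\pi_L<\infty$,
\begin{equation}\label{same}
H_n=H_n^\infty\quad\text{for all large }n,\text{ almost surely}.
\end{equation}
The \emph{input of step $n$} consists of the lengths of the windows closing at time $n$ in the schedules, the random numbers attached to them, $\mathsf t_n$ and $\omega_n$. The inputs are independent of each other and of $\bY$. The sum $H_n^\infty$ has a Poisson number of conditionally i.i.d.\ terms. By Lemma \ref{l5},
\begin{align}
E\big(H_n^\infty(\theta)\,|\,\bY\big)&=s_n(\theta),\qquad\mathrm{Cov}\big(H_n^\infty(\theta)\,|\,\bY\big)=\frac1N\sum_L\frac1{\pi_L}E\big(\Delta_L\Delta_L^T\,|\,\bY\big),\label{Hmean}\\
E\big(|H_n^\infty(\theta)|^k\,|\,\bY\big)&\leq C\sum_L\pi_L^{1-k}U_{n,L}^C\,\eta_{n,L}^{1/2},\label{Hmom}
\end{align}
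where $\Delta_L$ is computed for the window $Y_{n-L+1:n}$. The right-hand side of (\ref{Hmom}) does not involve $\theta$, and it is stationary and integrable by (\ref{neg}). The same relations hold for $H_n$, with all series restricted to $L\leq n$.

\section{Proof of Main Results}\label{s6}

\begin{proof}[\rm\bf Proof of Theorem \ref{t1}]
The claim on $l$ is in Lemma \ref{l3}. The mean and the variance follow from (\ref{tele}), (\ref{Hmean}), Lemma \ref{l5} and (\ref{neg}). The windows open at any time hold on average at most $N\sum_L\pi_LL^2$ observations, which also bounds the expected cost of updating them. The expected cost of processing the closing windows, and hence the workspace, is at most
\[
CN\sum_L\pi_LEU_{0,L}^{2b+6}\leq CN\sum_L\pi_LL^{2b+6}.
\]
Both series converge, because $\pi_L=O(L^{-2b-8})$.
\end{proof}

We next rewrite the three algorithms in a common form, with $c_n=0$ for Algorithms A and B. Constants may now depend on $N$ and on the step sizes. Let $\F_n$ be generated by $\Y_n$ and the inputs of steps $1,\dots,n$. Let $\G_n$ be generated by $\bY$ and the same inputs. Then $\theta_n$ is $\F_{n-1}$-measurable.

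In Algorithm C, the table and the row at time $n$ are $\G_{n-1}$-measurable, while the column is uniform and independent of $\G_{n-1}$. Hence
\[
E(T_n|\G_{n-1})=\bar T_n,\qquad E(c_n|\G_{n-1})=0,\qquad|c_n|\leq2m_n\leq C\log(n+1).
\]
On $\{\theta_n\in Q\}$, define
\[
\varepsilon_n=H_n^\infty(\theta_n)-c_n-s_n(\theta_n),\qquad e_n=\xi_n(\theta_n)+\varepsilon_n,\qquad\tilde\theta_n=\theta_n+\alpha_ng_n(\theta_n),
\]
and set $\varepsilon_n=e_n=0$ elsewhere. By Lemma \ref{l3}, (\ref{Hmean}) and (\ref{Hmom}), $\varepsilon_n$ and $e_n$ are martingale differences for $\{\F_n\}$, and $\|e_n\|_k\leq C\log(n+1)$. The point $\tilde\theta_n$ is $\F_{n-1}$-measurable. Since $\sum_n\alpha_n^2\log^jn<\infty$ for every $j$, the same moment bounds imply
\begin{equation}\label{steps}
\alpha_n\Big(|g_n|_{C^1}+|H_n^\infty(\theta_n)-c_n|\ind\{\theta_n\in Q\}\Big)=o\big(\log^{-2}n\big)\quad\text{almost surely}.
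\end{equation}

Call step $n$ \emph{regular} if $\theta_n,\theta_{n+1}\in Q$, $\tilde\theta_n\in Q'$ and $\theta_{n+1}=\theta_n+\alpha_n(H_n^\infty(\theta_n)-c_n)$. At a regular step, Lemma \ref{l3}(ii) gives
\begin{equation}\label{RM}
\tilde\theta_{n+1}=\tilde\theta_n+\alpha_n\big(\nabla l(\tilde\theta_n)+e_n\big)+\varrho_n,
\end{equation}
where
\[
\varrho_n=\alpha_n\big(\nabla l(\theta_n)-\nabla l(\tilde\theta_n)\big)+\alpha_{n+1}g_{n+1}(\theta_{n+1})-\alpha_ng_{n+1}(\theta_n).
\]
Set $\varrho_n=0$ at the other steps. The Lipschitz bounds on $\nabla l$ and $g_{n+1}$, H\"older's inequality and $|\alpha_{n+1}-\alpha_n|\leq C\alpha_n^2$ yield
\begin{equation}\label{rem}
\|\varrho_n\|_k\leq C\alpha_n^2\log(n+1).
\end{equation}

\begin{proof}[\rm\bf Proof of Theorem \ref{t2}]
By (\ref{same}) and (\ref{steps}), almost surely on $\Lambda_Q$, all late steps are regular, $\tilde\theta_n-\theta_n\to0$ and $\tilde\theta_{n+1}-\tilde\theta_n\to0$. Let $F$ be twice continuously differentiable on $\Theta$. For large $n$, Taylor's formula and (\ref{RM}) give
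\begin{equation}\label{taylor}
F(\tilde\theta_{n+1})=F(\tilde\theta_n)+\alpha_n\nabla F(\tilde\theta_n)^T\nabla l(\tilde\theta_n)+b_n,
\end{equation}
where
\[
b_n=\alpha_n\nabla F(\tilde\theta_n)^Te_n\ind\{\tilde\theta_n\in Q'\}+O\big(\alpha_n^2(1+|e_n|^2)+|\varrho_n|+|\varrho_n|^2\big).
\]
The first terms are the increments of an $L^2$-bounded martingale. The expressions inside $O(\cdot)$ have summable expectations. Hence $\sum_nb_n$ converges.

Take $F=l$, which is bounded on $Q'$. Then (\ref{taylor}) shows that $\sum_n\alpha_n|\nabla l(\tilde\theta_n)|^2<\infty$ and that $l(\tilde\theta_n)$ converges. Now take $F=|\nabla l|^2$. Since $|\nabla F^T\nabla l|\leq C|\nabla l|^2$ on $Q'$, (\ref{taylor}) shows that $|\nabla l(\tilde\theta_n)|^2$ converges. The limit is zero because $\sum_n\alpha_n=\infty$. These conclusions pass to $\theta_n$ by uniform continuity, and every limit point of $\{\theta_n\}$ lies in $\mathcal S$.
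\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t3}]
Steps 1--4 apply to both algorithms.

\emph{Step 1: The global search.} By (\ref{same}), we may replace $H_n'$ in (\ref{score}) by its stationary version. Given $\bY$, the terms (\ref{score}) in one block are independent, with means
\[
\int_0^1(\vartheta-\theta_1)^Ts_n\big(\theta_1+t(\vartheta-\theta_1)\big)\,dt .
\]
By (\ref{Hmom}) and Lemma \ref{l3}(ii), the score of $\vartheta$ in round $k$ estimates $l(\vartheta)-l(\theta_1)$ with mean square error $O(k^{2d}2^{-k})$. Apply Chebyshev's inequality, a union bound over the lattice and the Borel--Cantelli lemma. Almost surely, all errors in round $k$ are at most $k^{-4}$ for large $k$.

Some lattice point is within $Ck^{-2}$ of $\theta^*$, and $\nabla l(\theta^*)=0$. The winning point therefore has $l(\vartheta)\geq l(\theta^*)-Ck^{-4}$. The hypotheses imply $l(\theta)\leq l(\theta^*)-c|\theta-\theta^*|^2$ on $Q$. Thus
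\begin{equation}\label{scout}
|\vartheta_n-\theta^*|=O(\log^{-2}n)\quad\text{almost surely}.
\end{equation}
By (\ref{algB}), $\theta_n\in Q$ for all $n$, and $\theta_n\to\theta^*$ almost surely.

\emph{Step 2: There are finitely many resets.} Put $x_n=\tilde\theta_n-\theta^*$. Choose $\delta\in(0,1)$ such that the ball $\{|\theta-\theta^*|\leq\delta\}$ lies in $Q$ and
\begin{equation}\label{contr}
|x+\alpha_n\nabla l(\theta^*+x)|^2\leq(1-c\alpha_n)|x|^2\qquad\text{for }|x|\leq\delta\text{ and large }n .
\end{equation}
Almost surely, for large $n$, we have $|x_n|\leq\delta$, and step $n$ is regular unless it is a reset. Put $v_n=|x_n|^2\log^3n$. As $a<1$, we have $(1-c\alpha_n)\log^3(n+1)\leq\log^3n$ for large $n$. At a late regular step, (\ref{RM}) and (\ref{contr}) give $v_{n+1}\leq v_n+b_n$, where now
\[
b_n=\log^3(n+1)\Big(2\alpha_nx_n^Te_n\ind\{|x_n|\leq\delta\}+C\big(\alpha_n^2(1+|e_n|^2)+|\varrho_n|+|\varrho_n|^2\big)\Big).
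\]
As in the previous proof, $\sum_nb_n$ converges almost surely.

If step $n$ is a reset, then $v_{n+1}=O(1/\log n)$ by (\ref{steps}) and (\ref{scout}). After a sufficiently late reset, we thus have $v_t\leq1$ as long as no further reset occurs. But $v_t\leq1$, (\ref{steps}) and (\ref{scout}) imply that $\theta_{t+1}'$ is within $O(\log^{-3/2}t)$ of both $\theta^*$ and $\vartheta_t$. So step $t$ is not a reset. By induction, no further reset occurs.

\emph{Step 3: Averaging.} Fix a large $n_0$. Let $\Omega_n\in\F_{n-1}$ be the event that steps $n_0,\dots,n-1$ are regular and $|x_t|\leq\delta$ for $n_0\leq t\leq n$. By Step 2, the probability of $\Omega_\infty=\bigcap_n\Omega_n$ tends to one as $n_0\to\infty$. Put $\mathsf u_n=E(|x_n|^2\ind_{\Omega_n})\leq1$. From (\ref{RM}), (\ref{rem}), (\ref{contr}) and the martingale property of $e_n$,
\[
\mathsf u_{n+1}^{1/2}\leq\big((1-c\alpha_n)\mathsf u_n+C\alpha_n^2\log^2n\big)^{1/2}+C\alpha_n^2\log n .
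\]
Hence $\mathsf u_{n+1}\leq(1-c\alpha_n)\mathsf u_n+C\alpha_n^2\log^2n$, and induction gives $\mathsf u_n=O(\alpha_n\log^2n)$.

On $\Omega_\infty$, (\ref{RM}) can be written for $t\geq n_0$ as
\[
Jx_t=e_t+\frac{x_t-x_{t+1}}{\alpha_t}+\frac{\varrho_t}{\alpha_t}+O(|x_t|^2).
\]
Sum over $n_0\leq t\leq n$. By summation by parts, the second term contributes $O(n^{a/2}\log n)$ in $L^1(\Omega_\infty)$. The last two terms, and the differences $\tilde\theta_t-\theta_t$, contribute $O(n^{1-a}\log^2n)$. Both are $o(\sqrt n)$. Letting $n_0\to\infty$, we conclude that
\begin{equation}\label{avg}
\sqrt n\,(\bar\theta_n-\theta^*)=\frac{J^{-1}}{\sqrt n}\sum_{t=1}^n\big(\xi_t(\theta_t)+\varepsilon_t\big)+o_P(1).
\end{equation}

\emph{Step 4: Comparison with the offline estimator.} Each of $\xi_t$, $s_t$ and $H_t^\infty$ is a continuous random function on $Q$ whose law does not depend on $t$. Since $\theta_t\to\theta^*$, its values at $\theta_t$ and $\theta^*$ differ by $o_P(1)$. These values have bounded fourth moments, so
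\begin{equation}\label{cont}
\|\xi_t(\theta_t)-\xi_t(\theta^*)\|_2+\|s_t(\theta_t)-s_t(\theta^*)\|_2+\|H_t^\infty(\theta_t)-H_t^\infty(\theta^*)\|_2\to0 .
\end{equation}
By orthogonality of martingale differences, we may replace $\xi_t(\theta_t)$ by $\xi_t(\theta^*)$ in (\ref{avg}).

Lemma \ref{l3} shows that $\nabla\ell_n(\theta^*)-\sum_{t\leq n}\xi_t(\theta^*)$ is bounded in $L^2$. In particular, $\Sigma=E(\xi_0(\theta^*)\xi_0(\theta^*)^T)$. The same lemma gives $\hat\theta_n\to\theta^*$, and uniform convergence of $\nabla^2\ell_n/n$ to $\nabla^2l$. Expanding the equation $\nabla\ell_n(\hat\theta_n)=0$ and using (\ref{avg}), we get
\begin{equation}\label{two}
\sqrt n\,(\hat\theta_n-\theta^*)=\frac{J^{-1}}{\sqrt n}\sum_{t=1}^n\xi_t(\theta^*)+o_P(1),\qquad\sqrt n\,(\bar\theta_n-\hat\theta_n)=\frac{J^{-1}}{\sqrt n}\sum_{t=1}^n\varepsilon_t+o_P(1).
\end{equation}

\emph{Step 5: Proof of (i).} For Algorithm B, (\ref{cont}) allows us to replace $\varepsilon_t$ in (\ref{two}) by $\varepsilon_t^*=H_t^\infty(\theta^*)-s_t(\theta^*)$. The pairs $(\xi_t(\theta^*),\varepsilon_t^*)$ form a stationary, ergodic, square-integrable martingale difference sequence. By (\ref{Hmean}), $\varepsilon_t^*$ has covariance $\Gamma/N$, which is finite by Lemma \ref{l5} and (\ref{neg}). It is uncorrelated with the $\bY$-measurable variable $\xi_t(\theta^*)$. The martingale central limit theorem \cite{hh} gives the stated limit. The cost and memory bounds follow from Theorem \ref{t1}.

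\emph{Step 6: Proof of (ii).} For Algorithm C, $\varepsilon_t$ equals $H_t^\infty(\theta_t)-T_t$ minus its conditional expectation given $\G_{t-1}$. Hence
\begin{equation}\label{var}
E\Big|\sum_{t=1}^n\varepsilon_t\Big|^2\leq\sum_{t=1}^nE|H_t^\infty(\theta_t)-T_t|^2 .
\end{equation}
We show that the right-hand side is $o(n)$.

Let $H_t^\circ$ be the estimator at $\theta^*$ formed from all the windows generated by $\omega_t$, whatever their lengths. It is a fixed square-integrable function of $(Y_t,Y_{t-1},\dots)$ and $\omega_t$. It differs from $H_t^\infty(\theta^*)$ only if one of the two sums contains a window longer than $m_t$, and the probability of this tends to zero. Using (\ref{Hmom}), (\ref{same}) and (\ref{cont}), we get
\begin{equation}\label{circ}
\|H_t^\infty(\theta_t)-H_t^\circ\|_2+\|H_t(\theta_t)-H_t^\circ\|_2\to0 .
\end{equation}

The $\sigma$-algebras generated by the table address of time $t$ at level $m$ increase, as $m\to\infty$, to $\sigma(\Y_t,\omega_t)$. Let $\epsilon>0$. By martingale convergence, there are a level $m$ and a function of the address at that level whose value $\mathsf G_t$ at time $t$ satisfies $E|H_t^\circ-\mathsf G_t|^2\leq\epsilon$. By stationarity, the function does not depend on $t$. It takes finitely many values, so it is bounded by some constant $\bar m\geq m$.

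Consider a time $t$ with $m_t\geq\bar m$ at which the current entry has already been visited, and let $t'<t$ be the last visit. Then $\mathsf G_{t'}=\mathsf G_t$. The entry $T_t$ is the projection of $H_{t'}(\theta_{t'})$ onto a ball containing $\mathsf G_t$, so
\[
|T_t-\mathsf G_t|\leq|H_{t'}(\theta_{t'})-\mathsf G_{t'}| .
\]
Each $t'$ occurs for at most one $t$. At a first visit, $T_t=0$. The number of first visits up to time $n$ is at most $\tau_1+\dots+\tau_{m_n}\leq2\tau_{m_n}$. This is $o(n)$, because the preceding phase lasted at least $\tau_{m_n+1}$ steps. Therefore
\[
\sum_{t=1}^n|T_t-\mathsf G_t|^2\leq\sum_{t=1}^n|H_t(\theta_t)-\mathsf G_t|^2+o(n),
\]
with a non-random remainder. Together with (\ref{circ}), this gives
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nE|H_t^\infty(\theta_t)-T_t|^2\leq4\epsilon .
\]
As $\epsilon$ is arbitrary, (\ref{var}) is $o(n)$. Now (\ref{two}) and the martingale central limit theorem prove the limits in (ii). In addition to the resources of Algorithm B, Algorithm C uses the buffer, two tables, and $O(N)$ expected operations per step. This gives the cost and memory bounds.

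\emph{Step 7: Proof of (iii).} We use the queueing argument of \cite{loynes}. The work of step $n$ is at most $\mathsf w_n$, defined as a constant plus the cost of handling, at time $n$, all windows of the two-sided schedules and all windows generated by $\omega_n$. This sequence does not depend on the iterates. It is stationary and ergodic, and it is integrable by the proof of Theorem \ref{t1}.

Execute the steps in order, spending $\bar{\mathsf w}$ operations between consecutive observations, where $\bar{\mathsf w}>E\mathsf w_0$ is a fixed integer. If the current busy period has lasted $j$ periods at time $n$, then $\mathsf w_{n-j+1}+\dots+\mathsf w_n>\bar{\mathsf w}j$. The number $d_n$ of unfinished steps is thus at most
\[
\sup\big(\{0\}\cup\{j\geq1:\mathsf w_{n-j+1}+\dots+\mathsf w_n>\bar{\mathsf w}j\}\big).
\]
This bound is stationary, and it is finite by the ergodic theorem. So $d_n=O_P(1)$, and $|\bar\theta_{n-d_n}-\bar\theta_n|\leq\mathrm{diam}(Q)\,d_n/n=O_P(1/n)$. Every step is eventually completed, so $n-d_n\to\infty$ almost surely. This proves (iii).
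\end{proof}

\section*{Appendix}

This appendix treats the estimator (\ref{recip}). The usual geometric series for $1/z$ requires a scale factor $w$ with $|1-wz|<1$. Here every term has its own estimated scale, and no such condition is needed.

\begin{lemmaA}
Let $U\geq1$. Let $\zeta\geq0$ be a random variable with mean $z\in[e^{-K_1U},e^{K_1U}]$ and with $\|\zeta\|_k\leq K_kz$ for all integers $k\geq2$. Then the estimator (\ref{recip}), built from copies of $\zeta$, satisfies $ER[z]=1/z$ and $\|R[z]\|_k\leq C/z$ for every $k$. The constant $C$ depends only on $k$ and the sequence $\{K_i\}$.
\end{lemmaA}

\begin{proof}
From $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, we get $Ee^{-t\zeta/z}\leq\exp(-t+t^2K_2^2/2)$ for $t\geq0$. Chernoff's bound with $t=1/(2K_2^2)$ gives
\[
P(\bar z_j<z/2)\leq\exp\big(-h_j/(8K_2^2)\big).
\]
Outside this event, $zw_j\leq2$. In every case, $zw_j\leq\exp(K_1h_j^{1/3}+h_j^{1/2})$, because $U\leq h_j^{1/3}$. Hence $\|zw_j\|_k\leq C$ for each $k$, uniformly in $j$ and $U$.

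Put
\[
F_j=1-w_j\bar z_j'=w_j\big(\bar z_j-\bar z_j'+e^{-\sqrt{h_j}}\big).
\]
The Marcinkiewicz--Zygmund inequality gives $\|\bar z_j-\bar z_j'\|_{2k}\leq Czh_j^{-1/2}$. Moreover,
\[
e^{-\sqrt{h_j}}\leq z\exp\big(K_1h_j^{1/3}-h_j^{1/2}\big)\leq Czh_j^{-1/2}.
\]
By H\"older's inequality, $\|F_j\|_k\leq Ch_j^{-1/2}\leq C/j$. Since $w_j,F_1,\dots,F_{j-1}$ are independent,
\[
\|zR[z]\|_k\leq\sum_{j\geq1}\frac{2^{j-1}C^j}{(j-1)!}<\infty .
\]
This bound also justifies taking expectations term by term. As $zEw_j=1-EF_j$, the series telescopes:
\[
zER[z]=\sum_{j\geq1}(1-EF_j)\prod_{i<j}EF_i=1-\lim_{j\to\infty}\prod_{i\leq j}EF_i=1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{adt} C. Andrieu, A. Doucet and V. B. Tadi\'c, ``On-line parameter estimation in general state-space models,'' in \emph{Proc. 44th IEEE Conf. Decision and Control}, 2005.

\bibitem{ballesio} M. Ballesio and A. Jasra, ``Unbiased estimation of the gradient of the log-likelihood for a class of continuous-time state-space models,'' arXiv:2105.11522.

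\bibitem{bmp} A. Benveniste, M. M\'etivier and P. Priouret, \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.

\bibitem{brady} J.-J. Brady, N. N\"usken and Y. Li, ``Efficient learning of deep state space models via importance smoothing,'' arXiv:2605.21108.

\bibitem{cardoso} G. Cardoso, Y. Janati El Idrissi, S. Le Corff, E. Moulines and J. Olsson, ``State and parameter learning with PaRIS particle Gibbs,'' arXiv:2301.00900.

\bibitem{chen} Y. Chen, M. Gerber, C. Andrieu and R. Douc, ``Self-organizing state-space models with artificial dynamics,'' arXiv:2409.08928.

\bibitem{chopin} N. Chopin, F. R. Crucinio and S. S. Singh, ``Towards a turnkey approach to unbiased Monte Carlo estimation of smooth functions of expectations,'' arXiv:2403.20313.

\bibitem{saga} A. Defazio, F. Bach and S. Lacoste-Julien, ``SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol. 27, 2014.

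\bibitem{dds} P. Del Moral, A. Doucet and S. S. Singh, ``Uniform stability of a particle approximation of the optimal filter derivative,'' \emph{SIAM J. Control Optim.}, vol. 53, 2015.

\bibitem{dg} P. Del Moral and M. Gerber, ``A perturbation theory for Feynman--Kac models and their particle interpretations,'' arXiv:2610.21587.

\bibitem{dfmp} R. Douc, G. Fort, E. Moulines and P. Priouret, ``Forgetting the initial distribution for hidden Markov models,'' \emph{Stochastic Process. Appl.}, vol. 119, 2009.

\bibitem{dm} R. Douc and E. Moulines, ``Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models,'' \emph{Ann. Statist.}, vol. 40, 2012.

\bibitem{hh} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{jacob} P. E. Jacob, F. Lindsten and T. B. Sch\"on, ``Smoothing with couplings of conditional particle filters,'' \emph{J. Amer. Statist. Assoc.}, vol. 115, 2020.

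\bibitem{kantas} N. Kantas, A. Doucet, S. S. Singh, J. Maciejowski and N. Chopin, ``On particle methods for parameter estimation in state-space models,'' \emph{Statist. Sci.}, vol. 30, 2015.

\bibitem{karlin} S. Karlin and J. McGregor, ``Coincidence probabilities,'' \emph{Pacific J. Math.}, vol. 9, 1959.

\bibitem{kv} M. L. Kleptsyna and A. Yu. Veretennikov, ``On discrete time ergodic filters with wrong initial data,'' \emph{Probab. Theory Related Fields}, vol. 141, 2008.

\bibitem{lecorff} S. Le Corff and G. Fort, ``Convergence of a particle-based approximation of the block online expectation maximization algorithm,'' \emph{ACM Trans. Model. Comput. Simul.}, vol. 23, 2013.

\bibitem{legland} F. Le Gland and L. Mevel, ``Recursive estimation in hidden Markov models,'' in \emph{Proc. 36th IEEE Conf. Decision and Control}, 1997.

\bibitem{lin} M. T. Lin, J. L. Zhang, Q. Cheng and R. Chen, ``Independent particle filters,'' \emph{J. Amer. Statist. Assoc.}, vol. 100, 2005.

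\bibitem{loynes} R. M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 58, 1962.

\bibitem{mastro} A. Mastrototaro and J. Olsson, ``Online variational sequential Monte Carlo,'' arXiv:2312.12616.

\bibitem{mcleish} D. L. McLeish, ``A maximal inequality and dependent strong laws,'' \emph{Ann. Probab.}, vol. 3, 1975.

\bibitem{moka} S. Moka, D. P. Kroese and S. Juneja, ``Unbiased estimation of the reciprocal mean for non-negative random variables,'' arXiv:1907.01843.

\bibitem{neal} R. M. Neal, ``Markov chain sampling for non-linear state space models using embedded hidden Markov models,'' Tech. Rep., University of Toronto, 2003.

\bibitem{olsson} J. Olsson and J. Westerborn Alenl\"ov, ``Particle-based online estimation of tangent filters with application to parameter estimation in nonlinear state-space models,'' \emph{Ann. Inst. Statist. Math.}, vol. 72, 2020.

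\bibitem{pj} B. T. Polyak and A. B. Juditsky, ``Acceleration of stochastic approximation by averaging,'' \emph{SIAM J. Control Optim.}, vol. 30, 1992.

\bibitem{poyiadjis} G. Poyiadjis, A. Doucet and S. S. Singh, ``Particle approximations of the score and observed information matrix in state space models with application to parameter estimation,'' \emph{Biometrika}, vol. 98, 2011.

\bibitem{rhee} C.-H. Rhee and P. W. Glynn, ``Unbiased estimation with square root convergence for SDE models,'' \emph{Oper. Res.}, vol. 63, 2015.

\bibitem{ryden} T. Ryd\'en, ``On recursive estimation for hidden Markov models,'' \emph{Stochastic Process. Appl.}, vol. 66, 1997.

\bibitem{tadic} V. B. Tadi\'c, ``Analyticity, convergence, and convergence rate of recursive maximum-likelihood estimation in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{td} V. Z. B. Tadi\'c and A. Doucet, ``Asymptotic properties of recursive maximum likelihood estimation in non-linear state-space models,'' arXiv:1806.09571.

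\bibitem{whiteley} N. Whiteley, ``Stability properties of some particle filters,'' \emph{Ann. Appl. Probab.}, vol. 23, 2013.

\end{thebibliography}

\end{document}
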